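# Speedups of group extensions by small conjugations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichev and Fieldsteel proved that any ergodic extension by a compact group $G$ can be sped up, by a change on a set of arbitrarily small measure, to become $G$-isomorphic to any other. We give a short, self-contained proof. We conjugate the target extension repeatedly by maps close to the identity, until in the limit it becomes a speedup. The only theorem of ergodic theory used is Rokhlin's lemma.

## 1. Introduction

### Setting

All base spaces are standard nonatomic probability spaces, as is implicit in [BF]. We identify each of them with $X=[0,1]$, carrying Lebesgue measure $\mu$. Sets and maps are measurable, and null sets are ignored.

Let $G$ be a Polish group, for instance a compact metrizable group. Write $e$ for its identity and fix a complete compatible metric $\rho\le1$. Given an invertible measure-preserving map $f$ of $X$ and a map $a:X\to G$, the *$G$-extension* $F=(f,a)$ with *base* $f$ is the map
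$$F(x,g)=(fx,\,a(x)g)$$
of $X\times G$. The $G$-extensions form a group $\Gamma$, with identity $I$ and operations
$$(f,a)(h,b)=\big(fh,\ (a\circ h)\,b\big),\qquad (f,a)^{-1}=\big(f^{-1},\ (a\circ f^{-1})^{-1}\big).\tag{1}$$
Two $G$-extensions are *$G$-isomorphic* if they are conjugate in $\Gamma$. For $A\subset X$ we write $FA$ for $fA$. We say that $F=F'$ *over* $A$ if the two maps agree on $A\times G$.

Fix $S=(T,\sigma)\in\Gamma$ and write $S^k=(T^k,\sigma_k)$. For $F\in\Gamma$ put
$$D(F)=\{x\in X:\ F=S^k\text{ over }\{x\}\text{ for some }k\ge1\}.$$
We call $F$ a *$G$-speedup* of $S$, or just a *speedup*, if $D(F)=X$. This means that $F(x,g)=S^{k(x)}(x,g)$ for a measurable function $k:X\to\{1,2,\dots\}$.

The main theorem of Babichev and Fieldsteel is the following.

**Theorem 1** ([BF, Theorem 2]). *Let $G$ be a compact metrizable group with Haar measure $\lambda$. Let $S,R\in\Gamma$ be ergodic for $\mu\times\lambda$, and let $\varepsilon>0$. Then $S$ has an ergodic $G$-speedup $\hat S$ that is $G$-isomorphic to $R$ and satisfies*
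$$(\mu\times\lambda)\{\hat S\ne S\}<\varepsilon .$$

### Earlier results

For trivial $G$, the existence of a speedup isomorphic to any given aperiodic transformation is due to Arnoux, Ornstein and Weiss [AOW]. The proof of Theorem 1 in [BF] follows Ornstein's isomorphism theory. It uses eighteen lemmas, among them a long distribution improvement lemma, and passes through a factor theorem.

The simplest earlier proof that I know is that of Babichev, Burton and Fieldsteel [BBF], who credit their referee with suggesting the cutting and stacking method of [AOW]. Their theorem allows a locally compact second countable group and any target with aperiodic base. It also keeps the transfer function of the isomorphism in a prescribed neighbourhood of $e$. As stated, it does not include the bound $\varepsilon$. Johnson and McClendon [JM] proved a version for $\mathbb Z^d$-actions.

### What is new

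The contribution of this paper is a simpler proof of Theorem 1, including the bound $\varepsilon$. Give $\Gamma$ the metric
$$d\big((f,a),(h,b)\big)=\int_X\Big(|f-h|+|f^{-1}-h^{-1}|+\rho(a,b)\Big)\,d\mu .$$
We use the following consequence of the ergodicity of $S$.

> $(*)$ If $A,B\subset X$ have positive measure and $V\subset G$ is open and nonempty, then for some $k\ge1$ the set $\{x\in A:\ T^kx\in B,\ \sigma_k(x)\in V\}$ has positive measure.

Theorem 1 follows quickly from the next statement, which to my knowledge is new in this form.

**Theorem 2.** *Let $G$ be a Polish group, let $S$ satisfy $(*)$, let $R\in\Gamma$ have aperiodic base, and let $\eta>0$. Then there is $\Phi\in\Gamma$ with $d(\Phi,I)<\eta$ such that $\Phi R\Phi^{-1}$ is a speedup of $S$ and equals $R$ over all of $D(R)$ except a set of measure less than $\eta$.*

We keep one ingredient of [BBF], the elementary exhaustion argument of their Lemmas 1–3, which is reproved in Lemma 2 below. The rest of their construction is replaced as follows.

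| In [BBF] | Here |
|---|---|
| Nested castles whose levels generate the $\sigma$-algebra, with the cocycle nearly constant on columns | One arbitrary Rokhlin tower per step, unrelated to the other towers |
| Partial speedups and partial isomorphisms built level by level, with two-stage corrections of the transfer function and estimates for them | The formula $H=U^iR^{-i}$, and the fact that $H\to I$ as $U\to R$ |
| Approximation of generating partitions, to make the limit an isomorphism | Completeness of $\Gamma$ |

The tools are classical. The metric $d$ extends the weak topology on the automorphism group of $(X,\mu)$, and Lemma 2 is a one-sided version of the density of an ergodic full group in that group (see [K]). The formula for $H$ comes from Halmos's conjugacy lemma [H]. Successive conjugation is familiar from Anosov and Katok [AK], although here the conjugacies themselves converge.

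Section 2 contains the whole proof. Section 3 is not needed for Theorem 1. It shows that the method also gives Theorem 1 of [BBF] and the other two theorems of [BF].

## 2. The proof

**Lemma 1.** *The metric $d$ is complete, and multiplication and inversion in $\Gamma$ are continuous.*

*Proof.* Convergence in $d$ means convergence in measure of $f$, $f^{-1}$ and $a$. We need one observation.

> (L) Let $f_n,f:X\to X$ preserve $\mu$, and let $b_n,b$ map $X$ to a separable metric space. If $f_n\to f$ and $b_n\to b$ in measure, then $b_n\circ f_n\to b\circ f$ in measure.

The distance from $b_n\circ f_n$ to $b\circ f_n$ has the same distribution as the distance from $b_n$ to $b$. So it suffices to show that $b\circ f_n\to b\circ f$. By Lusin's theorem, for each $\delta>0$ the map $b$ is uniformly continuous on a compact set $K$ with $\mu(K)>1-\delta$. Both $f_nx$ and $fx$ lie in $K$ for all $x$ outside a set of measure less than $2\delta$. This proves (L).

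Continuity of the group operations follows from (1) and (L). If $(f_n,a_n)$ is Cauchy, then $f_n$, $f_n^{-1}$ and $a_n$ converge in measure to some maps $f$, $h$ and $a$. The maps $f$ and $h$ preserve $\mu$, because convergence in measure implies convergence in distribution. By (L), $fh=hf=\mathrm{id}$. So $(f,a)$ belongs to $\Gamma$ and is the limit. ∎

**Lemma 2.** *Assume $(*)$. Let $R\in\Gamma$, let $\mathcal P$ be a finite partition of $X$, and let $\delta>0$. There is a speedup $U\in\Gamma$ of $S$ such that*
$$d(U,R)\le3\delta,\qquad UP=RP\ \text{ for all }P\in\mathcal P,\qquad U=R\ \text{ over }D(R).$$

*Proof.* Write $R=(r,\tau)$, and put $U=R$ over $D(R)$. Cut $X\setminus D(R)$ into countably many pieces $A$, each contained in an atom of $\mathcal P$, so that $A$ and $rA$ have diameter at most $\delta$ and $\tau(A)$ lies in an open set $V_A$ of diameter at most $\delta$.

We match each piece $A$ to $rA$ greedily. For $k=1,2,\dots$ in turn, let
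$$A_k=\Big\{x\in A\setminus\bigcup_{j<k}A_j:\quad T^kx\in rA\setminus\bigcup_{j<k}T^jA_j,\quad \sigma_k(x)\in V_A\Big\}.$$
The sets $A_k$ are disjoint, and so are the sets $T^kA_k$. Hence the unmatched sets $A'=A\setminus\bigcup_kA_k$ and $B'=rA\setminus\bigcup_kT^kA_k$ have equal measure. If this measure were positive, $(*)$ would give $k\ge1$ and $x\in A'$ with $T^kx\in B'$ and $\sigma_k(x)\in V_A$. Then $x\in A_k$, a contradiction. So $A'$ and $B'$ are null.

Put $U=S^k$ over $A_k$. The base of $U$ carries each piece $A$ bijectively onto $rA$ and preserves measure. Thus $U\in\Gamma$ is a speedup, and $UP=RP$ for all $P\in\mathcal P$. By the three diameter bounds, each of the three terms in the integrand of $d(U,R)$ is at most $\delta$. ∎

A *tower* for $R\in\Gamma$ is a sequence of disjoint sets $B_0,\dots,B_n\subset X$ with $RB_i=B_{i+1}$ for $i<n$. Its *body* is $C=B_0\cup\dots\cup B_{n-1}$. Rokhlin's lemma [H] says that if $R$ has aperiodic base, then for every $n$ there are such towers whose union has measure arbitrarily close to $1$. Taking $n$ large, we can also make $\mu(C)$ arbitrarily close to $1$.

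**Lemma 3.** *Let $B_0,\dots,B_n$ be a tower for both $R$ and $U$, with body $C$. Define*
$$H=U^iR^{-i}\ \text{ over }B_i\quad(0\le i\le n),\qquad H=I\ \text{ elsewhere}.$$
*Then $H\in\Gamma$, and $HRH^{-1}=U$ over $C$. If $R$ and the tower are fixed and $U\to R$, then $H\to I$.*

*Proof.* The base of $U^iR^{-i}$ maps $B_i$ onto itself, so $H\in\Gamma$ and $HB_i=B_i$. Over $B_i$ with $i<n$ we have
$$HR=U^{i+1}R^{-(i+1)}R=U\,U^iR^{-i}=UH .$$
Hence $HRH^{-1}=U$ over $HB_i=B_i$. Finally, $d(H,I)\le\sum_{i=0}^n d(U^iR^{-i},I)$. By Lemma 1, this sum tends to $0$ as $U\to R$. ∎

### Proof of Theorem 2

We construct $\Phi_0=I,\Phi_1,\Phi_2,\dots$ in $\Gamma$, and write $R_m=\Phi_mR\Phi_m^{-1}$. Each $R_m$ has aperiodic base.

Given $\Phi_{m-1}$, first fix a tower for $R_{m-1}$ whose body $C_m$ satisfies
$$\mu(C_m)>1-2^{-m}\eta .$$
Apply Lemma 2 to $R_{m-1}$ and the partition formed by the levels of this tower and the complement of their union. We obtain speedups $U$, arbitrarily close to $R_{m-1}$, that have this same tower and equal $R_{m-1}$ over $D(R_{m-1})$.

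Let $H$ be given by Lemma 3 for $R_{m-1}$ and $U$, and put $\Phi_m=H\Phi_{m-1}$. By Lemmas 1 and 3, we can take $U$ so close to $R_{m-1}$ that
$$d(\Phi_m,\Phi_{m-1})<2^{-m}\eta .$$
Since $R_m=HR_{m-1}H^{-1}$ equals $U$ over $C_m$, we have
$$C_m\subset D(R_m),\qquad R_m=R_{m-1}\ \text{ over }C_m\cap D(R_{m-1}).\tag{2}$$

By Lemma 1, the $\Phi_m$ converge to some $\Phi\in\Gamma$ with $d(\Phi,I)<\eta$, and $R_m\to\hat S:=\Phi R\Phi^{-1}$. For $m\ge0$ put
$$E_m=D(R_m)\cap\bigcap_{j>m}C_j .$$
By (2) and induction on $j$, we have $R_j=R_m$ over $E_m$ for every $j\ge m$. Therefore $\hat S=R_m$ over $E_m$, and in particular $E_m\subset D(\hat S)$.

For $m\ge1$, the set $E_m$ contains $\bigcap_{j\ge m}C_j$, whose measure tends to $1$ as $m\to\infty$. So $D(\hat S)=X$, that is, $\hat S$ is a speedup. For $m=0$ we get $\hat S=R$ over $E_0$, and $\mu(D(R)\setminus E_0)<\eta$. ∎

### Proof of Theorem 1

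We first check $(*)$. Given $A$, $B$ and $V$, choose nonempty open sets $V_0,V_1\subset G$ with $V_1V_0^{-1}\subset V$. They have positive Haar measure. By ergodicity, some $S^k$ with $k\ge1$ carries a positive-measure subset of $A\times V_0$ into $B\times V_1$. For $(x,g)$ in this subset, $T^kx\in B$ and $\sigma_k(x)\in V_1g^{-1}\subset V$. This proves $(*)$.

The bases of $R$ and $S$ are ergodic on a nonatomic space, so they are aperiodic. Choose a tower for each, of the same height, with bodies of measure greater than $1-\varepsilon/2$. Narrow the wider tower so that all levels have the same measure. Let $\theta$ be an automorphism of $(X,\mu)$ that carries each level of the $R$-tower onto the corresponding level of the $S$-tower.

The $S$-tower is now also a tower for $(\theta,e)R(\theta,e)^{-1}$. Lemma 3, applied to this map and $U=S$, gives a conjugate $R'$ of $R$ that equals $S$ over a set $C$ with $\mu(C)>1-\varepsilon/2$. In particular, $C\subset D(R')$.

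Apply Theorem 2 to $R'$ with $\eta=\varepsilon/2$. The resulting speedup $\hat S$ is conjugate to $R$ in $\Gamma$, and it equals $S$ over a set of measure greater than $1-\varepsilon$. It is ergodic because $R$ is ergodic and every element of $\Gamma$ preserves $\mu\times\lambda$. ∎

## 3. Complements

### 3.1. Uniformly small transfer functions

*In Theorem 2 one can also require that $\Phi=(\phi,\alpha)$ satisfy $\alpha(x)^{\pm1}\in V$ almost everywhere, for a prescribed neighbourhood $V$ of $e$.*

*Proof.* Choose closed symmetric neighbourhoods $V_m$ of $e$ with $V_0\subset V$ and $V_m^2\subset V_{m-1}$. At step $m$, write $H=(h,b)$ and redefine $b$ to be $e$ on the set $N=\{b\notin V_m\}$. This does not increase $d(H,I)$. It changes $HR_{m-1}H^{-1}$ only over $h(N\cup r^{-1}N)$, where $r$ is the base of $R_{m-1}$. Remove that set from $C_m$, so that (2) still holds.

As $U\to R_{m-1}$ we have $\mu(N)\to0$, so we can keep $\mu(C_m)>1-2^{-m}\eta$. The rest of the proof is unchanged. By (1), the $G$-component of $\Phi_m$ takes values in $V_m\cdots V_1\subset V_0$. Since $V_0$ is closed, $\alpha$ also takes values in $V_0$. ∎

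Now let $G$ be locally compact and second countable, with left Haar measure $\lambda$. An ergodic invertible transformation of a nonatomic $\sigma$-finite space is conservative, so our verification of $(*)$ still applies. This recovers Theorem 1 of [BBF] in full.

### 3.2. The version with partitions

Let $G$ be compact and $\rho$ bi-invariant. View partitions as maps $P,Q:X\to\mathbb N$, and write $R^i=(r^i,\tau_i)$. The *$n$-name* of $(x,g)$ for $(R,P)$ is
$$\big(P(r^ix),\ \tau_i(x)g\big)_{0\le i<n}.$$
Names carry the maximum metric, with the discrete metric on $\mathbb N$. Laws of names carry the Kantorovich distance, which is the infimum of the mean distance over all couplings.

**Corollary.** *Let $n>2/\varepsilon$ and $0<\delta<\min(1,\varepsilon/11)$. In the setting of Theorem 1, suppose that the laws of the $n$-names for $(R,P)$ and $(S,Q)$ are at distance less than $\delta$. Then one can take $\hat S=\Phi R\Phi^{-1}$, where $\Phi=(\phi,\alpha)$ satisfies*
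$$J(\Phi):=\int_X\max\big\{\mathbf 1_{P(x)\ne Q(\phi x)},\ \rho(\alpha(x),e)\big\}\,d\mu(x)<\varepsilon .$$

With $\hat P=P\circ\phi^{-1}$ and $\hat\alpha=(\alpha\circ\phi^{-1})^{-1}$, this gives Theorem 3 of [BF], and hence also its factor version, Theorem 1 of [BF].

*Proof.* By (L), $J$ is continuous on $\Gamma$. So, by Theorem 2 with $\eta$ small, it suffices to find $\Psi\in\Gamma$ such that $J(\Psi)<\varepsilon$ and $\Psi R\Psi^{-1}=S$ over a set of measure greater than $1-\varepsilon$.

Let $w(x)$ and $w'(x)$ be the names of $(x,e)$ for $(R,P)$ and $(S,Q)$. Multiplying all group entries of a name on the right by the inverse of the first one is a $2$-Lipschitz map. Hence the laws of $w$ and $w'$ are within $2\delta$. Choose finite-valued maps $v$ and $v'$ that are within $\delta$ of $w$ and $w'$ outside sets $N$ and $N'$ of measure less than $\delta$. The laws of $v$ and $v'$ are then within $6\delta$.

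The strong form of Rokhlin's lemma [Sh] says that the bottom level of the tower may be chosen independent of a given finite partition. Take towers with $n$ levels for $R$ and $S$ whose bottom levels $B$ and $B'$ are independent of $(v,\mathbf 1_N)$ and $(v',\mathbf 1_{N'})$ respectively. Narrowing them proportionally, we may assume that $\mu(B)=\mu(B')=(1-\delta)/n$.

Cut $B$ and $B'$ according to an optimal coupling of the laws of $v$ and $v'$. This gives an automorphism $\theta$ with $\theta B=B'$ for which the mean distance on $B$ between $v$ and $v'\circ\theta$ is at most $6\delta$. By independence, the mean distance on $B$ between $w$ and $w'\circ\theta$ is at most $10\delta$.

Put $\Psi=S^i(\theta,e)R^{-i}$ over $r^iB$ for $0\le i<n$, and extend $\Psi$ arbitrarily to an element of $\Gamma$. For $x\in B$ we have
$$\Psi(r^ix,g)=\big(T^i\theta x,\ \sigma_i(\theta x)\,\tau_i(x)^{-1}g\big).$$
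So the integrand of $J(\Psi)$ at $r^ix$ is at most the distance between $w(x)$ and $w'(\theta x)$. Hence $J(\Psi)\le10\delta+\delta<\varepsilon$. The computation in Lemma 3 shows that $\Psi R\Psi^{-1}=S$ over $\bigcup_{i<n-1}T^iB'$. This set has measure at least $1-\delta-1/n>1-\varepsilon$. ∎

## References

[AK] D. V. Anosov and A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

[AOW] P. Arnoux, D. S. Ornstein and B. Weiss, *Cutting and stacking, interval exchanges and geometric models*, Israel J. Math. 50 (1985), 160–168.

[BBF] A. Babichev, R. M. Burton and A. Fieldsteel, *Speedups of ergodic group extensions*, Ergodic Theory Dynam. Systems 33 (2013), 969–982. Numbering follows arXiv:1112.4406.

[BF] A. Babichev and A. Fieldsteel, *Speedups of compact group extensions*, arXiv:1112.4377 (2011).

[H] P. R. Halmos, *Lectures on Ergodic Theory*, Mathematical Society of Japan, 1956.

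[JM] A. S. A. Johnson and D. M. McClendon, *Speedups of ergodic group extensions of $\mathbb Z^d$-actions*, Dynamical Systems 29 (2014).

[K] A. S. Kechris, *Global Aspects of Ergodic Group Actions*, Mathematical Surveys and Monographs 160, American Mathematical Society, 2010.

[Sh] P. Shields, *The Theory of Bernoulli Shifts*, University of Chicago Press, 1973.
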